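\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{A short proof of Yamada's bound for a generalized Ramanujan--Nagell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a positive integer and let $p_1,p_2$ be distinct primes which do not divide $D$. Yamada proved that $x^2+D=2^sp_1^kp_2^l$ has at most $63$ solutions with $x,k,l\geq 0$ and $s\in\{0,2\}$. We give a short, self-contained proof, based on a congruence argument and one explicit family of polynomials. It needs neither quadratic fields nor a computer search.
\end{abstract}

\section{Introduction}

Nagell \cite{Nag} confirmed Ramanujan's conjecture that $x^2+7$ is a power of $2$ for exactly five positive integers $x$. The more general equation $x^2+D=p^n$, with $p$ a prime not dividing $D$, is now well understood. Ap\'ery \cite{Ape} proved that it has at most two solutions if $D>0$ and $(p,D)\neq(2,7)$. Beukers \cite{Beu} attacked such equations with hypergeometric Pad\'e approximations to $\sqrt{1-z}$, and Bauer and Bennett \cite{BB} refined his method. Bugeaud and Shorey \cite{BS} applied the primitive divisor theorem of Bilu, Hanrot and Voutier \cite{BHV}. Many further results are collected in the survey of Le and Soydan \cite{LS}.

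Less is known when two primes occur. Throughout, $D$ is a positive integer and $p_1,p_2$ are distinct primes not dividing $D$. We consider
\begin{equation}\label{eq0}
x^2+D=2^sp_1^kp_2^l,\qquad x,k,l\geq 0,\quad s\in\{0,2\}.
\end{equation}
A theorem of Evertse \cite{Eve} bounds the number of solutions by a very large absolute constant. Yamada \cite{Yam} reduced this constant as follows.

\begin{thm}[Yamada]\label{thm1}
Equation \eqref{eq0} has at most $63$ solutions in integers.
\end{thm}

Our hypotheses are those stated in the abstract of \cite{Yam} and, as in the proof given there, a solution is identified with its value of $x$. For odd primes, the case in which the theorem is quoted in \cite{Gha}, this is the same as counting quadruples $(x,s,k,l)$. We also allow one of the primes to be $2$. The expressions $2^2\cdot 2^k$ and $2^0\cdot 2^{k+2}$ then describe the same solution, which is counted once.

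Yamada's proof has four parts: a gap principle from congruences, Beukers' method, an exponential gap principle from ideals of $\mathbb{Q}(\sqrt{-D})$, and a computer search covering $D,p_1,p_2<4883601$ and $x^2+D$ up to about $3.5\times10^{12}$. Our aim is to show that the first two parts suffice, and that they can be made short.

To state what we prove, we attach to a solution $x$ the integers
\[
y=x^2+D,\qquad
w=\begin{cases}y/4&\text{if }4\mid y,\\ y&\text{otherwise.}\end{cases}
\]
From now on, $k$ and $l$ are defined by $w=p_1^kp_2^l$, and primed letters refer to a second solution $x'$. For $p\in\{p_1,p_2\}$, let $T(p)$ be the set of solutions for which the exact power of $p$ dividing $w$ exceeds $\sqrt w$. Put
\[
W=\max\{2,D^{1/3}\}^{128}.
\]
Following \cite{Yam}, for $j\in\{0,1,2,3\}$ and $u,v\in\{0,1\}$ we let $S^{(j)}(u,v)$ be the set of solutions with
\[
y>W,\qquad w^{j/4}\leq p_1^k\leq w^{(j+1)/4},\qquad (k,l)\equiv(u,v)\pmod 2.
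\]
Theorem \ref{thm1} is an immediate consequence of the following statement.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(i)] Each of $T(p_1)$ and $T(p_2)$ contains at most $25$ solutions with $y\leq W$, and at most one solution lies in neither set. Thus at most $51$ solutions have $y\leq W$.
\item[(ii)] Each $S^{(j)}(u,v)$ has at most one element, and $S^{(j)}(0,0)$ is empty. Thus at most $12$ solutions have $y>W$.
\end{itemize}
\end{thm}

Section 2 prepares the proof of (i). The congruence behind it is the one used in \cite[Section 2]{Yam}, but we sort the solutions by the exponent of their larger prime power instead of by their size. The resulting count is efficient from the very first solution, so that no search is needed.

Section 3 prepares the proof of (ii). The approximations, and the idea of comparing two solutions whose values $y,y'$ have a square product, are due to Beukers \cite{Beu}; their use with two primes is due to Yamada. We choose the degrees so that the relevant linear form is visibly positive, and we apply it at all degrees, including the smallest. This excludes a second solution in $S^{(j)}(u,v)$ however near to or far from the first it may be, so that no exponential gap principle is needed. Section 4 contains the count.

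\section{A gap argument by congruences}

Let $p$ be one of $p_1,p_2$ and let $q$ be the other. For $x\in T(p)$ write $w=PQ$, where $P=p^e$ and $Q$ is a power of $q$. Then $P>Q$, so that $e\geq1$ and $w<P^2$.

Put $\ell^*=\ell$ for an odd prime $\ell$, and $2^*=4$. If $\ell\in\{p,q\}$ divides $y$, then $\ell\nmid x$, and $x$ lies in one of two fixed, opposite residue classes modulo $\ell^*$. These are the square roots of $-D$ if $\ell$ is odd, and $\pm1$ if $\ell=2$. In this section only, we replace $x$ by $-x$ where necessary, so that all elements of $T(p)$ are congruent modulo $p^*$. The elements with $Q>1$ then fall into at most two \emph{families}, according to their residue modulo $q^*$.

\begin{lem}\label{lm21}
Let $x,x'$ be distinct elements of $T(p)$ and let $h=\sqrt{\max\{w,w'\}}$. Put $G=\gcd(w,w')$ if $x$ and $x'$ belong to the same family, and $G=\min\{P,P'\}$ otherwise. Then $G<ph$. Moreover, at most three elements of $T(p)$ have the same exponent $e$.
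\end{lem}

\begin{proof}
For every prime $\ell\mid G$ we have $x\equiv x'\pmod{\ell^*}$ and $\ell\nmid x$, and hence $\ell^*\nmid x+x'$.

Suppose first that $4$ divides both $y$ and $y'$. Then $x\equiv x'\pmod 2$. The number $G$ divides $w-w'=\frac{x-x'}{2}\cdot\frac{x+x'}{2}$ and is coprime to the second factor. Since $|x|,|x'|<2h$, we obtain
\begin{equation}\label{eq21}
2G\mid x-x',\qquad 0<|x-x'|<4h.
\end{equation}
Thus $G<2h\leq ph$.

Suppose next that one of $y,y'$ is not divisible by $4$, so that $4\nmid G$. The odd part of $G$ divides $y-y'=(x-x')(x+x')$ and therefore divides $x-x'$. Also, $x-x'$ is even if $G$ is even. One of $|x|,|x'|$ is less than $h$ and the other is less than $2h$, whence
\begin{equation}\label{eq22}
G\mid x-x',\qquad 0<|x-x'|<3h.
\end{equation}
This gives $G<ph$ if $p\geq3$. If $p=2$, then $x$ and $x'$ are odd, so $y\equiv y'\not\equiv0\pmod4$. Both $|x|$ and $|x'|$ are then less than $h$, and $G<2h$.

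Finally, if $P=P'$, then $P\mid G$ and $h<P$. Each of \eqref{eq21} and \eqref{eq22} now gives $x-x'\in\{\pm P,\pm2P\}$, which proves the last assertion.
\end{proof}

\begin{lem}\label{lm22}
For every integer $K\geq3$, the set $T(p)$ contains
\begin{itemize}
\item[(a)] at most one element with $e\geq K$ and $w\leq p^{2K-2}$, and
\item[(b)] at most two elements with $e\leq 2K-3$ and $w>p^{2K-2}$.
\end{itemize}
In particular, it contains at most three elements with $K\leq e\leq 2K-3$.
\end{lem}

\begin{proof}
Two elements as in (a) would have $G\geq p^K\geq ph$, contrary to Lemma \ref{lm21}.

Put $R=p^{2K-3}$. An element as in (b) satisfies $P\leq R$ and $w>pR$. Hence $Q>p$, and the element belongs to a family. It suffices to show that two such elements $x,x'$ cannot belong to the same family. Suppose that they do, and that $P\leq P'$.

If $Q\leq Q'$, then $G=w>pR\geq pP'>ph$. If $Q>Q'$, then $G=PQ'$ and so $G^2>wQ'^2$. Since
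\[
wQ'^2>p^2w\qquad\text{and}\qquad wQ'^2>pR\cdot pQ'\geq p^2w',
\]
we again have $G>ph$. Both cases contradict Lemma \ref{lm21}.
\end{proof}

\section{Hypergeometric polynomials and common divisors}

For integers $N>\lambda\geq0$ we write
\[
n=2\lambda+1,\qquad M=N+\lambda,\qquad C=2^\lambda\binom{M}{\lambda}.
\]
After the substitution $z=1-t^2$, the even and odd parts of the following polynomial give the classical Pad\'e approximations to $\sqrt{1-z}$ (compare \cite{Beu,BB}). We prove directly what we need.

\begin{lem}\label{lm31}
If $N-\lambda$ is even, then there is a polynomial $F\in\mathbb{Z}[t]$ of degree $M$ whose odd part has degree at most $M-n$, such that
\[
0<F(t)\leq C(1+t)^N\qquad(-1<t<1).
\]
\end{lem}

\begin{proof}
Let $d=N-\lambda$ and
\[
F(t)=\sum_{i=0}^{\lambda}(-1)^i2^{\lambda-i}\binom{\lambda+i}{i}\binom{M}{\lambda-i}(1+t)^{N+i}.
\]
Differentiating $d$ times, we find
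\[
F^{(d)}(t)=\frac{M!}{(\lambda!)^2}\sum_{i=0}^{\lambda}(-1)^i2^{\lambda-i}\binom{\lambda}{i}(1+t)^{\lambda+i}
=\frac{M!}{(\lambda!)^2}(1-t^2)^\lambda.
\]
This is an even polynomial and $d$ is even, so the odd part of $F$ has degree at most $d-1=M-n$. For $-1<t<1$ we have
\[
0<F^{(d)}(t)\leq\frac{2^\lambda M!}{(\lambda!)^2}(1+t)^\lambda.
\]
As $F$ vanishes to order $N\geq d$ at $-1$, integrating these inequalities $d$ times from $-1$ completes the proof.
\end{proof}

\begin{lem}\label{lm32}
Let $0\leq x<x'$ be integers such that the product of $y=x^2+D$ and $y'=x'^2+D$ is a square. If $N-\lambda$ is even, or if $(N,\lambda)=(1,0)$, then
\[
\gcd(y^n,y')\leq C^2y^My'\left(\frac{2^{N-1}D}{y'}+\frac{D^N}{y^N}\right)^2.
\]
\end{lem}

\begin{proof}
Let $g=\gcd(y^n,y')$. Since $n$ is odd, the coprime integers $y^n/g$ and $y'/g$ have a square product. Hence $y^n=gA^2$ and $y'=gB^2$ with positive integers $A,B$. Put
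\[
t=\frac{x}{\sqrt y},\qquad t'=\frac{x'}{\sqrt{y'}}=\frac{x'A}{By^{n/2}}.
\]
Then $0\leq t<t'<1$ and $1-t\leq1-t^2=D/y$, and likewise $1-t'\leq D/y'$. We claim that there is a real number $\Delta$ with
\begin{equation}\label{eq31}
By^{M/2}\Delta\in\mathbb{Z},\qquad
0<\Delta\leq C\left(\frac{2^{N-1}D}{y'}+\frac{D^N}{y^N}\right).
\end{equation}
The lemma follows from this, because $1\leq B^2y^M\Delta^2$ means that $g\leq y^My'\Delta^2$.

If $(N,\lambda)=(1,0)$, we take $\Delta=t'-t$. Then $By^{1/2}\Delta=x'A-xB$ and $0<\Delta<D/y$.

Otherwise, let $E$ and $O$ be the even and odd parts of the polynomial $F$ of Lemma \ref{lm31}, and take
\[
\Delta=E(t)-t'O(t)=\frac{1-t'}{2}F(t)+\frac{1+t'}{2}F(-t).
\]
The last expression and Lemma \ref{lm31} give both inequalities in \eqref{eq31}. Since $M$ is even and $M-n$ is odd, the bounds on the degrees show that $y^{M/2}E(t)$ and $y^{(M-n)/2}O(t)$ are integers. Therefore
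\[
By^{M/2}\Delta=B\,y^{M/2}E(t)-x'A\,y^{(M-n)/2}O(t)
\]
is an integer, as claimed.
\end{proof}

\section{Proof of the theorems}

We first prove part (i) of Theorem \ref{thm2}. A solution outside $T(p_1)\cup T(p_2)$ has $p_1^k=p_2^l$, so that $w=1$ and $y\in\{1,4\}$. There is at most one such solution, since $y=1$ forces $D=1$, and then $y=4$ is impossible.

Let $p\in\{p_1,p_2\}$ with $T(p)$ nonempty, and let $a\geq1$ be the least exponent $e$ occurring in $T(p)$. A solution with this exponent has $Q\leq p^a-1$, and so
\[
D\leq 4p^a(p^a-1)\leq p^{3a}.
\]
Hence $W\leq p^{128a}$. Put $K_i=2^ia+2$, so that $K_0=a+2$ and $K_{i+1}=2K_i-2$. We count the elements of $T(p)$ with $y\leq W$ according to their exponent.
\begin{itemize}
\item By Lemma \ref{lm21}, at most six have $e=a$ or $e=a+1$.
\item By Lemma \ref{lm22}, at most three have $K_i\leq e<K_{i+1}$, for each $i=0,1,\dots,5$.
\item By Lemma \ref{lm22}(a), at most one has $e\geq K_6=64a+2$, since $w\leq W<p^{2K_6-2}$.
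\end{itemize}
The total is at most $6+18+1=25$, which proves (i).

We turn to (ii). If $k$ and $l$ are even, then $y=b^2$ for a positive integer $b$, and $D=(b-x)(b+x)\geq b$. Thus $y\leq D^2\leq W$, and $S^{(j)}(0,0)$ is empty.

Suppose that some $S^{(j)}(u,v)$ contains two solutions $0\leq x<x'$. Then $yy'$ is a square. Write $y=Z^{128}$ and $y'=y^r$, with $Z>0$. Since $y'>y>W$, we have
\[
Z>2,\qquad D<Z^3,\qquad r>1.
\]
Let $N\geq1$ be an integer with $|r-N|\leq\frac12$. Put $\lambda=0$ if $N=1$, and $\lambda=N-2\lfloor N/4\rfloor-2$ if $N\geq2$. Then $N>\lambda\geq0$, Lemma \ref{lm32} applies, and $n=2\lambda+1$ satisfies
\[
n\leq N\leq n+3.
\]
We shall estimate $g=\gcd(y^n,y')$ from both sides.

We have $C\leq2^{8\lambda}=2^{4(n-1)}$. Indeed, $C=1$ if $\lambda=0$, and $C\leq2^{N+2\lambda}\leq2^{4\lambda+4}\leq 2^{8\lambda}$ otherwise. Moreover, $2^{N-1}D$ and $D^N$ are both at most $Z^{3N}$. Hence Lemma \ref{lm32} gives
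\begin{equation}\label{eq41}
g\leq\frac{4C^2Z^{6N}y^{N+\lambda}y'}{\min\{y^N,y'\}^2}
=4C^2Z^{6N}y^{\lambda+|r-N|}
\leq Z^{72n+6N-6},
\end{equation}
where we used $4C^2\leq Z^{8n-6}$ and $y^{\lambda+1/2}=Z^{64n}$.

Next, let $m=\min\{w^n,w'\}$, so that $m\geq4^{-n}y^{\min\{n,r\}}$. By the definition of $S^{(j)}(u,v)$, the exact powers of $p_1$ dividing $w^n$ and $w'$ are both at least $m^{j/4}$, and those of $p_2$ are both at least $m^{(3-j)/4}$. Therefore
\begin{equation}\label{eq42}
g\geq\gcd(w^n,w')\geq m^{3/4}\geq Z^{96\min\{n,r\}-2n}.
\end{equation}

Comparing \eqref{eq41} and \eqref{eq42}, we obtain
\[
96\min\{n,r\}\leq74n+6N-6.
\]
If $r\geq n$, then $N\leq n+3$ gives $96n\leq80n+12$, which is false for $n\geq1$. If $r<n$, then $n\geq3$, since $n$ is odd and $r>1$. Moreover, $n\leq N\leq r+\frac12$ forces $N=n$ and $r\geq n-\frac12$. Thus $96n-48\leq80n-6$, which is false for $n\geq3$. This contradiction proves (ii).

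Altogether, \eqref{eq0} has at most $1+2\cdot25+4\cdot3=63$ solutions, and Theorem \ref{thm1} follows. \qed

\end{document}
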